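\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\ri{\mathrm{i}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\calA{\mathcal A}
\def\calI{\mathcal I}
\def\calL{\mathcal L}
\def\calT{\mathcal T}
\def\fz{\mathfrak z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\res}{res}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem{nex}{Example}
\numberwithin{nex}{section}
\newtheorem{rem}{Remark}

\begin{document}
\title[Hierarchies for Curves in Spheres and Hyperquadrics]{Integrable Hierarchies for Curves in \\ Pseudoconformal Spheres and Hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct commuting invariant flows for Legendrian and transverse curves in the pseudoconformal sphere of any dimension, and for their analogues in any Hermitian hyperquadric. These flows realize real forms of all the Gelfand--Dickey and vector constrained KP hierarchies, and we prove that they span the space of polynomial flows commuting with the second-order one. A second hierarchy preserves arclength. In $S^3$ it gives the Kaup--Kupershmidt flows for Legendrian curves, and for transverse curves it yields an infinite sequence of conservation laws suggested by Calini and Ivey.
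\end{abstract}
\maketitle

\section{Introduction}
An invariant evolution equation for curves in a homogeneous space, or \emph{flow}, is said to \emph{realize} the system of PDE that it induces on the curvatures. Realizations of integrable systems are often found by computing how the curvatures evolve under a general flow and recognizing a known Hamiltonian operator in the answer. This becomes impractical as the dimension grows, and it does not tell us whether all the commuting flows have been found. Here we deal with both points in pseudoconformal geometry, by reading off a Lax operator directly from the curve. The following examples describe the background.

\begin{nex}
A curve in $\R^n$ with $\det(\gamma,\gamma',\dots,\gamma^{(n-1)})=1$ is annihilated by a monic scalar differential operator $L$ of order $n$. The flows $\gamma_t=(L^{j/n})_+\gamma$ realize the $n$th Gelfand--Dickey hierarchy. See Pinkall \cite{P} for the KdV flow when $n=2$, Calini, Ivey and Mar\'i Beffa \cite{CIMB} for $n=3$, and Terng and Wu \cite{TW} in general.
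\end{nex}

\begin{nex}\label{exL}
The group $SU(2,1)$ acts on $S^3$ by contact transformations. Using a moving frame of Musso \cite{Mu}, Calini and Ivey proved that flows of Legendrian curves realize the Boussinesq hierarchy, and that arclength-preserving flows realize the Kaup--Kupershmidt hierarchy \cite[Theorems 5 and 9]{CI1}. Later work on Legendrian flows \cite{CIM,Ko} concerns 3-dimensional pseudohermitian geometry, where the mKdV equation appears.
\end{nex}

\begin{nex}\label{exT}
For curves in $S^3$ transverse to the contact planes, the same authors realized the Yajima--Oikawa system \cite{CI2}. They generated higher flows from its conserved densities. Each of these involves an antiderivative, which they observed to be local, and the vector fields were observed to satisfy quadratic identities like those of the vortex filament hierarchy \cite{La}. Neither observation is proved there. Earlier \cite[Example 4.2]{CI1} they had found a flow for transverse curves that induces
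\begin{equation}\label{CIsystem}
k_t=\tfrac1{3\lambda}(k''-km)',\qquad
m_t=-3\lambda k'+\tfrac3\lambda\bigl(4mkk'+k^2m'-kk'''-3k'k''\bigr).
\end{equation}
They computed five conserved densities, suggested that there are infinitely many, and left open whether these can be generated recursively.
\end{nex}

\subsection*{Spheres and hyperquadrics}
Let $W$ be a complex vector space of dimension $d$ with a nondegenerate Hermitian form $\langle\,,\rangle$, linear in the first argument. The null lines form a real hyperquadric $Q\subset\mathbb P(W)$, on which the unitary group $U(W)$ acts by \emph{congruences}. In signature $(N+1,1)$ this is the pseudoconformal sphere $S^{2N+1}$.

To a lift $\Gamma$ of a curve in $Q$ we attach the formal Volterra operator $K$ with kernel $\langle\Gamma(x),\Gamma(y)\rangle$. The curve has \emph{type} $n$ if $K$ has order $-n$. In a sphere, transverse curves have type 2 and regular Legendrian curves have type 3. For every dimension, signature and type we prove the following.

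\begin{itemize}
\item The inverse of $K$ is a Lax operator for the $n$-constrained KP hierarchy with $d-n$ components, and the whole hierarchy is realized by commuting polynomial flows (Theorem \ref{main}). The Boussinesq theorem of Example \ref{exL} is the case $d=n=3$. In $S^{2N+1}$ we obtain the vector Melnikov and vector Yajima--Oikawa hierarchies. Both observations of \cite{CI2} are proved (Remark \ref{YOrem}).
\item The hierarchy is complete: if $d\ge3$, every polynomial flow commuting with its second member is a linear combination of its members (Theorem \ref{complete}).
\item The ratio of the real and imaginary parts of $K$ is a second Lax operator. It has order three and generates commuting flows that preserve arclength (Theorem \ref{arc}). This contains the Kaup--Kupershmidt theorem of Example \ref{exL}. It also contains \eqref{CIsystem}, and gives a formula for infinitely many conserved densities (Corollary \ref{densities}).
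\end{itemize}

The constrained KP hierarchies themselves are well known \cite{Ch,SS,D}. So are their description by ratios of differential operators, which goes back to Krichever (see \cite{HL}), and the fact that the inverse Lax operator is a finite sum of terms $\phi D^{-1}\psi$ (see \cite{AGNP}). Our starting point is to read such a sum as the inner product of a curve with itself. Throughout, flows are treated as vector fields on spaces of curves, and we make no claim about initial value problems.

\subsection*{Outline}
Frames and the Lax operator are constructed in \S2, and the first hierarchy in \S3. Completeness is proved in \S4. Arclength-preserving flows are the subject of \S5, and \S6 lists some questions that remain.

\section{Pseudoconformal Geometry of Curves in Hyperquadrics}

We use the calculus of formal pseudodifferential operators $T=\sum t_lD^l$, where $D=d/dx$; see \cite{D}. We write $T_+$ for the differential part, $T_-=T-T_+$, and $\res T=t_{-1}$. The symbol $O(D^l)$ denotes an operator of order at most $l$. The adjoint $T^*=\sum(-D)^l\bar t_l$ satisfies $\res T^*=-\overline{\res T}$. The residue of a commutator is a total derivative, and a monic operator of order $n$ has a unique monic $n$th root.

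Juxtaposition with a scalar function means composition. The result of applying a differential operator $A$ is written $A(f)$ for a scalar function and $AX$ for a $W$-valued one. We have
\begin{equation}\label{minus}
(AfD^{-1})_-=A(f)D^{-1},\qquad (D^{-1}\bar fA^*)_-=D^{-1}\overline{A(f)}.
\end{equation}
For $W$-valued functions $X,Y$ define
\[
K(X,Y)=\sum_{l\ge0}(-1)^l\langle X,Y^{(l)}\rangle D^{-l-1}.
\]
In an orthonormal basis this is $\sum_a\pm X_aD^{-1}\bar Y_a$. Hence, for differential operators $A_1,A_2$,
\begin{equation}\label{rules}
\begin{gathered}
\res K(X,Y)=\langle X,Y\rangle,\qquad K(X,Y)^*=-K(Y,X),\\
K(A_1X,A_2Y)=\bigl(A_1K(X,Y)A_2^*\bigr)_-.
\end{gathered}
\end{equation}

\begin{defn}
Let $\gamma$ be a smooth curve in $Q$, parametrized by $x$ in an interval, with lift $\Gamma$. Put $K=K(\Gamma,\Gamma)$. The curve has \emph{type} $n\ge2$ if $K$ has order $-n$ with nowhere vanishing leading coefficient.
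\end{defn}

Replacing $\Gamma$ by $f\Gamma$ replaces $K$ by $fK\bar f$, so the type does not depend on the lift. Since $K^*=-K$, the leading coefficient is a real multiple of
\[
\sigma=\ri^{\,n-1}.
\]
We assume that the multiple is positive; otherwise we change the sign of the Hermitian form.

In a sphere, type 2 means $\langle\Gamma',\Gamma\rangle\ne0$, which is transversality, and our sign convention is a choice of orientation. For a Legendrian curve $\langle\Gamma'',\Gamma\rangle=-\langle\Gamma',\Gamma'\rangle$, which is negative exactly at the regular points. So type 3 means regular and Legendrian.

From now on we fix $n$ such that $Q$ contains curves of type $n$, and put $r=d-n$.

\begin{lemma}\label{normalize}
A curve of type $n$ has a lift with $K=\sigma D^{-n}+O(D^{-n-2})$. This \emph{normalized} lift is unique up to a constant factor of modulus one.
\end{lemma}
\begin{proof}
A unique positive rescaling gives $K=\sigma(D^{-n}+\beta D^{-n-1}+\cdots)$, and $K^*=-K$ forces $\beta$ to be imaginary. Multiplying the lift by $e^{\ri\phi}$ adds $\ri n\phi'$ to $\beta$.
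\end{proof}

Using the normalized lift, we define the \emph{Lax operator of the curve} by
\[
L=\sigma K^{-1}=D^n+O(D^{n-2}).
\]
It satisfies $L^*=(-1)^nL$, and its coefficients are invariant under congruences.

\begin{prop}\label{frame}
The vectors $\Gamma,\dots,\Gamma^{(n-1)}$ span a nondegenerate subspace $E$ of dimension $n$. There is an orthogonal frame $B_1,\dots,B_r$ of $E^\perp$, with $\langle B_\alpha,B_\alpha\rangle=\eta_\alpha=\pm1$, such that
\begin{equation}\label{frenet}
M\Gamma=-\sigma\sum\eta_\alpha z_\alpha B_\alpha,\qquad B_\alpha'=\bar z_\alpha\Gamma
\end{equation}
for some complex functions $z_\alpha$ and some operator
\begin{equation}\label{Mform}
M=D^n+u_{n-2}D^{n-2}+\dots+u_0,\qquad M^*=(-1)^nM.
\end{equation}
Moreover,
\begin{equation}\label{Lform}
L=M+\sigma\sum\eta_\alpha z_\alpha D^{-1}\bar z_\alpha.
\end{equation}
\end{prop}
We call $F=(\Gamma,\dots,\Gamma^{(n-1)},B_1,\dots,B_r)$ a \emph{natural frame}. The $B_\alpha$ are unique up to a constant change of orthonormal basis.
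\begin{proof}
By \eqref{rules}, $\langle\Gamma^{(a)},\Gamma^{(b)}\rangle=(-1)^b\res(D^aKD^b)$. This vanishes for $a+b<n-1$ and equals $(-1)^b\sigma$ for $a+b=n-1$, which proves the first claim.

Choose the $B_\alpha$ to be parallel for the connection induced on $E^\perp$. Then $B_\alpha'$ lies in $E$ and is orthogonal to $\Gamma,\dots,\Gamma^{(n-2)}$, so it is a multiple $\bar z_\alpha\Gamma$. It follows that $\langle\Gamma^{(n)},B_\alpha\rangle=-\sigma z_\alpha$. This gives \eqref{frenet} with some monic $M$ of order $n$.

By \eqref{rules}, $DK(B_\alpha,\Gamma)=\langle B_\alpha,\Gamma\rangle+K(B_\alpha',\Gamma)=\bar z_\alpha K$. Therefore
\begin{equation}\label{KB}
K(B_\alpha,\Gamma)=D^{-1}\bar z_\alpha K,\qquad K(\Gamma,B_\alpha)=-Kz_\alpha D^{-1}.
\end{equation}
Since $(MK)_+=\sigma$, we obtain
\[
MK=\sigma+K(M\Gamma,\Gamma)=\sigma-\sigma\sum\eta_\alpha z_\alpha D^{-1}\bar z_\alpha K.
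\]
This is \eqref{Lform}. In particular $M=L_+$, which gives \eqref{Mform}.
\end{proof}

\begin{prop}\label{exist}
Every pair $(M,z)$ with $M$ as in \eqref{Mform} comes from a naturally framed curve of type $n$ in $Q$, unique up to congruence.
\end{prop}
\begin{proof}
The solutions of the scalar system
\[
M(\psi)=-\sigma\sum\eta_\alpha z_\alpha\phi_\alpha,\qquad \phi_\alpha'=\bar z_\alpha\psi
\]
form a space of dimension $d$. As $\bar\sigma M$ is skew-adjoint, integration by parts gives $2\Re(\bar\psi\bar\sigma M(\psi))=\mathcal C(\psi)'$ for a Hermitian form
\[
\mathcal C(\psi)=\bar\sigma\sum_{a+b=n-1}(-1)^b\psi^{(a)}\bar\psi^{(b)}+(\text{terms with }a+b<n-1).
\]
Thus $\mathcal C(\psi)+\sum\eta_\alpha|\phi_\alpha|^2$ is independent of $x$, and is a nondegenerate Hermitian form on the solution space.

Give the dual space the dual form, and let $\Gamma(x),B_\alpha(x)$ be the functionals that evaluate $\psi,\phi_\alpha$ at $x$. They satisfy \eqref{frenet}, and the Gram matrix of the resulting frame is the inverse transpose of the matrix of the form above. So the $B_\alpha$ are orthonormal with signs $\eta_\alpha$ and orthogonal to $E$. Also $\langle\Gamma^{(a)},\Gamma\rangle$ is $0$ for $a<n-1$ and $\sigma$ for $a=n-1$, and by \eqref{frenet} it is $0$ for $a=n$. Hence $\Gamma$ is a normalized lift of type $n$. The signature depends only on $n$ and the $\eta_\alpha$, so the dual space is isometric to $W$.

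For uniqueness, note that $K=\sigma L^{-1}$ determines the Gram matrix of $F$, and that \eqref{frenet} is a linear system $F'=FU$.
\end{proof}

Let $\calA$ be the algebra of complex polynomials in the $u_l,z_\alpha,\bar z_\alpha$ and their derivatives. By \eqref{Mform} it is closed under conjugation. By Proposition \ref{exist}, an element of $\calA$ that vanishes along all curves is zero. Let $\calI\subset\calA$ be the algebra of \emph{polynomial invariants}, generated by the inner products $\langle\Gamma^{(a)},\Gamma^{(b)}\rangle$. Equivalently, it is generated by the coefficients of $L$ and their derivatives, that is, by the $u_l^{(a)}$ and the sums $\sum\eta_\alpha z_\alpha^{(a)}\bar z_\alpha^{(b)}$. Rescaling $x$ assigns the \emph{weights} $1$, $n-l$ and $(n+1)/2$ to $D$, $u_l$ and $z_\alpha$ respectively.

\section{Deformations and the Constrained KP Hierarchy}

If $\Gamma$ varies with velocity $Z$, then $K$ varies with velocity
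\[
\dot K=K(Z,\Gamma)+K(\Gamma,Z).
\]
We call a field $Z$ along a normalized lift \emph{admissible} if $\dot K=O(D^{-n-2})$.

\begin{lemma}\label{admissible}
The admissible fields are exactly the initial velocities of smooth families of normalized lifts.
\end{lemma}
\begin{proof}
Such velocities are clearly admissible. Conversely, if $Z$ is admissible then $\Gamma+sZ$ is normalized modulo $s^2$. The proof of Proposition \ref{frame} uses only algebra and linear ODE, so it works modulo $s^2$. It produces data $(M+s\dot M,z+s\dot z)$ and a frame $F+s\dot F$.

Now apply Proposition \ref{exist} to these data for real $s$, obtaining a smooth family of frames $F_s$ with $F_0=F$. Modulo $s^2$, the frames $F_s$ and $F+s\dot F$ have the same Gram matrix and satisfy the same equations \eqref{frenet}. So they differ by an infinitesimal congruence $\Xi$, and $e^{s\Xi}F_s$ is the required family.
\end{proof}

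We write $Z_1\equiv Z_2$ if $Z_1-Z_2$ is pointwise a multiple of $\Gamma$, so that both fields give the same velocity of $\gamma$.

\begin{defn}
A \emph{polynomial flow} is an evolution equation $\Gamma_t\equiv A\Gamma$, with $A\in\calI[D]$, such that along each curve of type $n$ some field $Z=A\Gamma+f\Gamma$ is admissible.
\end{defn}

By \eqref{frenet}, the fields $A\Gamma$ are precisely the $\calI$-linear combinations of $\Gamma,\dots,\Gamma^{(n-1)}$ and the normal fields $\sum\eta_\alpha z_\alpha^{(a)}B_\alpha$. The function $f$ is not required to be local. However, admissibility includes the equation
\begin{equation}\label{phase}
\langle Z^{(n)},\Gamma\rangle+\langle\Gamma^{(n)},Z\rangle=0,
\end{equation}
to which $f\Gamma$ contributes $n\sigma f'$. Hence $f'\in\calI$. The coefficient of $D^{-n}$ in $\dot K$ shows similarly that $\Re f\in\calI$. So the coefficients of $\dot K$ lie in $\calI$, and a polynomial flow acts on $\calI$ as a derivation.

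Let $\Lambda=L^{1/n}$. Uniqueness of monic roots gives $\Lambda^*=-\Lambda$. For $j\ge1$ put
\[
P_j=\ri^{\,j-1}(\Lambda^j)_+,\qquad X_j=P_j\Gamma.
\]
Then $P_j\in\calI[D]$ is skew-adjoint and has weight $j$. From \eqref{rules} and \eqref{KB},
\begin{equation}\label{components}
\langle X_j,\Gamma\rangle=\ri^{\,j-1}\sigma\res\Lambda^{j-n},\qquad
\langle X_j,B_\alpha\rangle=-\ri^{\,j-1}\sigma\,(\Lambda^{j-n})_+(z_\alpha).
\end{equation}

\begin{thm}\label{main}
For curves of type $n$ in $Q$, the following hold.
\begin{enumerate}
\item[(a)] The fields $X_j$ are admissible, and the polynomial flows $\Gamma_t=X_j$ commute.
\item[(b)] A solution of $\Gamma_t=X_j$ has a natural frame whose invariants satisfy
\begin{equation}\label{cKP}
L_t=[P_j,L],\qquad (z_\alpha)_t=P_j(z_\alpha).
\end{equation}
This is the $j$th system of the $r$-component $n$-constrained KP hierarchy, or of the Gelfand--Dickey hierarchy if $r=0$. Conversely, every smooth solution of \eqref{cKP} on a rectangle, with $L$ of the form \eqref{Mform}--\eqref{Lform}, arises in this way.
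\item[(c)] If $r=0$ and $n\mid j$, then $X_j=0$. The remaining flows are linearly independent.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Write $P=P_j$. By \eqref{rules}, $\dot K=(PK+KP^*)_-=[P,K]_-$. Since $\Lambda$ commutes with $K$,
\[
[P,K]=-\ri^{\,j-1}[(\Lambda^j)_-,K]=O(D^{-n-2}).
\]
So $X_j$ is admissible and $\dot K=[P,K]$. Denoting the derivative along $X_j$ by $\partial_j$, we get $\partial_jL=[P_j,L]$, and hence $\partial_j\Lambda=[P_j,\Lambda]$.

If $S$ and $T$ commute, expanding $[S,T]_+=0$ gives $[S_+,T]_+-[T_+,S]_+=[S_+,T_+]$. Therefore
\begin{equation}\label{ZS}
\partial_jP_l-\partial_lP_j=[P_j,P_l].
\end{equation}
It follows that $\partial_jX_l-\partial_lX_j=(\partial_jP_l-\partial_lP_j+[P_l,P_j])\Gamma=0$.

(b) Consider any family of naturally framed curves with initial velocity $X_j$, and use dots for initial derivatives. Put $C_\alpha=(D^{-1}\bar z_\alpha P)_+$. By \eqref{minus},
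\begin{equation}\label{Cdef}
D^{-1}\bar z_\alpha P=C_\alpha-D^{-1}\overline{P(z_\alpha)}.
\end{equation}
Let $J_\alpha=\dot B_\alpha-C_\alpha\Gamma$ and $y_\alpha=\dot z_\alpha-P(z_\alpha)$. Differentiating the first equation in \eqref{KB} gives
\[
K(\dot B_\alpha,\Gamma)=D^{-1}\dot{\bar z}_\alpha K+(D^{-1}\bar z_\alpha PK)_-.
\]
By \eqref{Cdef} this says $K(J_\alpha,\Gamma)=D^{-1}\bar y_\alpha K$. The right side is $O(D^{-n-1})$, so $J_\alpha\in E^\perp$. Equations \eqref{frenet} and \eqref{Cdef} also give $J_\alpha'=\bar y_\alpha\Gamma$. Hence the matrix $\langle J_\alpha,B_\beta\rangle$ is independent of $x$. It is skew-Hermitian, because
\[
\langle C_\alpha\Gamma,B_\beta\rangle+\langle B_\alpha,C_\beta\Gamma\rangle
=-\res\bigl(D^{-1}\bar z_\alpha[P,K]z_\beta D^{-1}\bigr)=0.
\]
So a change of orthonormal basis, depending only on the parameter of the family, makes $J_\alpha=0$, and then $y_\alpha=0$. For a solution of $\Gamma_t=X_j$ this can be done for all $t$ at once by solving a linear ODE. This proves \eqref{cKP}.

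For the converse, Lemma \ref{admissible} and the above show that every framed curve has a variation with $\dot\Gamma=P\Gamma$ and $\dot B_\alpha=C_\alpha\Gamma$, whose invariants vary as in \eqref{cKP}. Write this variation as $\dot F=FV$, and let $G$ be the Gram matrix of $F$. The matrices $U,V,G$ have entries in $\calA$. The relations
\[
\dot U=V'+[U,V],\qquad G'=U^TG+G\bar U,\qquad \dot G=V^TG+G\bar V,
\]
with dots computed from \eqref{cKP}, hold along every curve and are therefore identities. Given a solution of \eqref{cKP}, the first makes the system $F_x=FU$, $F_t=FV$ compatible. The other two show that if $F$ has Gram matrix $G$ at one point, then it does so everywhere. The first column of such an $F$ is the required family.

(c) If $r=0$ and $n\mid j$, then $P_j$ is a multiple of a power of $L$, and $L\Gamma=0$. The other flows have distinct weights, so it suffices to show that none is trivial. If $n\mid j$ and $r\ge1$, this follows from \eqref{components}. If $j=an+b$ with $0<b<n$, take a curve with $z=0$ and $L=D^n-\ri^n$. There
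\[
(\Lambda^j)_+\Gamma=\ri^{\,an}\sum_{l=0}^a(-1)^l\binom{j/n}{l}\Gamma^{(b)}
=(-\ri^n)^a\binom{j/n-1}{a}\Gamma^{(b)}\not\equiv0.\qedhere
\]
\end{proof}

The flow $X_1$ is translation in $x$. The next one is given by $P_2=\ri(D^2+\frac2nu_{n-2})$. In the following examples all $\eta_\alpha=1$, and $|z|^2=\sum|z_\alpha|^2$.

\begin{nex}[Legendrian curves in $S^{2N+1}$]\label{exMel}
Here $n=3$, $r=N-1$ and
\[
L=D^3-2kD-k'-\ri\ell-\sum z_\alpha D^{-1}\bar z_\alpha
\]
with $k,\ell$ real. The flow $\Gamma_t=\ri(\Gamma''-\frac43k\Gamma)$ induces the vector Melnikov system
\[
k_t=-\ell',\qquad \ell_t=\tfrac13(8kk'-k''')+2(|z|^2)',\qquad z_t=\ri(z''-\tfrac43kz).
\]
For $N=1$ there is no $z$, and this is the Boussinesq flow of \cite[Example 3.2]{CI1}.
\end{nex}

\begin{nex}[Transverse curves in $S^{2N+1}$]\label{exYO}
Here $n=2$, $r=N$ and $L=D^2-m+\ri\sum z_\alpha D^{-1}\bar z_\alpha$ with $m$ real. The flow $\Gamma_t=X_2=\sum z_\alpha B_\alpha$ induces the vector Yajima--Oikawa system
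\[
z_t=\ri(z''-mz),\qquad m_t=2(|z|^2)'.
\]
For $N=1$ this is the flow of \cite{CI2}, where the normal vector is $-\ri$ times ours.
\end{nex}

\subsection{Hamiltonian structure}
The densities $\res(\ri^{\,j-1}\Lambda^j)$ are real. They are conserved by all the flows, since their derivatives are residues of commutators.

Represent closed curves of type $n$ by periodic lifts with $K=\sigma D^{-n}+O(D^{-n-1})$, and tangent vectors by periodic fields with $\dot K=O(D^{-n-1})$. Following the model of Pinkall's form \cite{P}, put
\[
\omega(Z_1,Z_2)=2\Im\oint\langle Z_1,Z_2\rangle\,dx.
\]
This 2-form is closed, being the restriction of a constant one. It is unaffected by changing the phase of the lifts, because $\Re\langle Z,\Gamma\rangle=0$. So it is defined on the space of closed curves.

\begin{prop}\label{ham}
Let $H_j=(-1)^n\frac nj\oint\res(\ri^{\,j-1}\Lambda^j)\,dx$. Then $dH_j=\omega(X_{j+n},\cdot\,)$.
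\end{prop}
\begin{proof}
A change of phase conjugates $K$, $L$ and $P_j$ by a function and preserves residues, so we may compute with periodic lifts. We use the standard formula
\begin{equation}\label{variation}
\Bigl(\frac nj\oint\res\Lambda^j\,dx\Bigr)^{\textstyle\cdot}=\oint\res(\Lambda^{j-n}\dot L)\,dx.
\end{equation}
Put $P=P_{j+n}$. Since $\dot L=-\sigma^{-1}L\dot KL$ and $\dot K_+=0$,
\[
dH_j(Z)=-\ri\oint\res(P\dot K)\,dx=-\ri\oint\bigl(\langle PZ,\Gamma\rangle+\langle P\Gamma,Z\rangle\bigr)dx.
\]
As $P$ is skew-adjoint, this equals $\omega(P\Gamma,Z)$.
\end{proof}

\subsection{Inner products of the vector fields}

\begin{prop}\label{quadratic}
For every $j\ge2$,
\[
\sum_{a=1}^{j-1}\langle X_a,X_{j-a}\rangle=(n-2)\,\ri\,\langle X_j,\Gamma\rangle.
\]
\end{prop}
\begin{proof}
Put $\beta_c=\res\bigl((\Lambda^c)_-\Lambda^{j-n-c}\bigr)$. Then $\beta_c=\res\Lambda^{j-n}$ for $c<0$, and $\beta_c=0$ for $c>j-n$. Writing $(\Lambda^a)_+=\Lambda^a-(\Lambda^a)_-$, we find
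\[
\res\bigl((\Lambda^a)_+\Lambda^{-n}(\Lambda^{j-a})_+\bigr)=\beta_{a-n}-\beta_a.
\]
The sum over $0\le a\le j$ telescopes to $n\res\Lambda^{j-n}$. The terms $a=0$ and $a=j$ each equal $\res\Lambda^{j-n}$. By \eqref{rules}, each other term becomes $\langle X_a,X_{j-a}\rangle$ on multiplying by $\ri^{\,j}\sigma$. Now use \eqref{components}.
\end{proof}

\begin{rem}\label{YOrem}
For transverse curves in $S^3$, the field attached in \cite{CI2} to a density $\rho$ is the admissible field whose components along $\Gamma'$ and $B$ are $2\,\delta\rho/\delta m$ and $2\,\delta\rho/\delta\bar z$. Its component along $\Gamma$ involves the antiderivative mentioned in Example \ref{exT}.

Take the Yajima--Oikawa densities $\rho=-\frac1j\res(\ri^{\,j-1}\Lambda^j)$. Comparing \eqref{variation} with \eqref{components} shows that the attached field is $X_j$, up to the constant of integration. Since $P_j\in\calI[D]$, the antiderivative is always local. The fields of \cite{CI2} are normalized as $(-1)^{\lfloor(j-1)/2\rfloor}X_j$. With these signs, Proposition \ref{quadratic} for $n=2$ becomes the two families of identities observed in the final section of that paper, one for each parity of $j$.
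\end{rem}

\section{Completeness of the Hierarchy}

\begin{thm}\label{complete}
Let $d\ge3$. A polynomial flow for curves of type $n$ in $Q$ commutes with $X_2$ if and only if it is a finite real linear combination of the $X_j$.
\end{thm}

The only excluded case is $d=n=2$. There $X_2=0$, and the statement is false.

In this section $P=P_2$, and a subscript $t$ denotes the derivative along $X_2$, acting on $\calA$ and on the frame as in Theorem \ref{main}(b). Let $Z=A\Gamma+f\Gamma$ be the admissible field of a polynomial flow. The derivative of $P$ along $Z$ has order zero, so the two flows commute exactly when $Z_t\equiv PZ$. Equivalently,
\begin{equation}\label{commute}
T\Gamma\equiv0,\qquad\text{where }T=A_t+[A,P]-2\ri f'D.
\end{equation}
Rescaling $x$ preserves the real vector space of such flows. So it is enough to treat operators $A$ that are homogeneous of some weight $j\ge1$.

Let $\fz\subset\calA$ be the ideal generated by the $z_\alpha,\bar z_\alpha$ and their derivatives. It is preserved by $D$ and by $\partial_t$.

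\begin{lemma}\label{schur}
Let $A$ be a differential operator of weight $j\ge1$ with coefficients in $\calI$ or in $\calA/\fz$. If $A_t+[A,P]=O(D)$, then $A-cP_j=O(D^0)$ for some $c\in\C$.
\end{lemma}
\begin{proof}
By \eqref{ZS}, $P_j$ satisfies the hypothesis. Choose $c$ to cancel the term $D^j$. Suppose that the difference has leading term $aD^l$ with $1\le l<j$. The coefficient of $D^{l+1}$ in the hypothesis gives $a'=0$. This is impossible, as $a$ has positive weight.
\end{proof}

We also need the linearization $\calT$ of the system \eqref{cKP} for $j=2$ at $u=z=0$, with $z$ and $\bar z$ treated as independent. We use it as in the symbolic method \cite{SW,MNW}: a homogeneous differential polynomial of degree $\nu$ is zero if its polarization vanishes on all $\nu$-tuples of exponentials with generic exponents.

\begin{lemma}\label{modes}
For $\xi\ne0$, the data $(u,z,\bar z)=e^{\xi x}\cdot\text{const}$ have a basis of eigenvectors of $\calT$, called \emph{modes}, with eigenvalues of the form $\ri\kappa\xi^2$. The $z$-modes have $\kappa=1$ and the $\bar z$-modes have $\kappa=-1$. There is one $u$-mode for each $n$th root of unity $\zeta\ne1$, with $\kappa=(1+\zeta)/(1-\zeta)$.
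\end{lemma}
\begin{proof}
Only the $u$-modes need comment. If $M$ is perturbed by $e^{\xi x}h(D)$, where $h$ is a polynomial of degree at most $n-2$, then $\calT$ sends this perturbation to
\[
\ri e^{\xi x}\Bigl\{\bigl((D+\xi)^2-D^2\bigr)h(D)-\tfrac2nh_{n-2}\bigl((D+\xi)^n-D^n\bigr)\Bigr\}.
\]
This is multiplication by $\ri((q+\xi)^2-q^2)$ on $\C[q]/((q+\xi)^n-q^n)$. The roots of the modulus are simple, and are given by $q=\zeta p$ with $p=q+\xi$. The eigenvalues are $\ri(p^2-q^2)$, as claimed.
\end{proof}

Comparing coefficients shows that, for $\nu\ge2$, the \emph{resonance relation}
\begin{equation}\label{resonance}
\kappa_1\xi_1^2+\dots+\kappa_\nu\xi_\nu^2=\kappa\,(\xi_1+\dots+\xi_\nu)^2
\end{equation}
holds identically only if all the $\kappa_a$ vanish.

\begin{proof}[Proof of Theorem \ref{complete}]
Sufficiency is Theorem \ref{main}(a). For necessity, assume \eqref{commute} with $A$ of weight $j$. We show that $Z\equiv cX_j$ with $c$ real.

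\smallskip\noindent\emph{Case 1: $j<n$.}
The coefficient of $D^j$ in $A$ is constant, so $T$ has order at most $j$. Since $\Gamma,\dots,\Gamma^{(n-1)}$ are independent, \eqref{commute} gives $T=O(D^0)$. By Lemma \ref{schur}, $Z\equiv cX_j$. The coefficient of $D^{j-n}$ in $\dot K$ is then $\ri^{\,j-1}\sigma(c-\bar c)$, so $c$ is real.

\smallskip\noindent\emph{Case 2: $j\ge n$ and $r\ge1$.}
Setting $z=\bar z=0$ changes an element of $\calI$ by an element of $\fz^2$. Do this in $T$, and write the result as $T_1M+T_2$ with $T_2$ of order less than $n$. By \eqref{frenet},
\[
T\Gamma=T_2\Gamma-\sigma\sum\eta_\alpha T_1(z_\alpha)B_\alpha
\]
up to a field with components in $\fz^2$. So \eqref{commute} forces $T_1=0$ and $T_2=O(D^0)$. By Lemma \ref{schur}, applied over $\calA/\fz$, there is $c\in\C$ such that
\[
\tilde Z:=Z-cX_j=\sum_{l=0}^{n-1}h_l\Gamma^{(l)}+\sum g_\alpha B_\alpha,
\qquad h_1,\dots,h_{n-1}\in\calI\cap\fz^2,\quad g_\alpha\in\fz^2,
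\]
and $h_0'\in\calI$. The components of $\tilde Z_t\equiv P\tilde Z$ are
\begin{equation}\label{hg}
(h_l)_t=\ri(h_l''+2h_{l-1}')+\cdots\quad(1\le l<n),\qquad (g_\alpha)_t=\ri g_\alpha''+\cdots.
\end{equation}
Applying \eqref{phase} to $Z$ and to $X_j$ gives
\begin{equation}\label{hphase}
\sigma\sum_{l=0}^{n-1}\binom n{l+1}h_l^{(l+1)}+\cdots=(c-\bar c)\langle\Gamma^{(n)},X_j\rangle.
\end{equation}
In both displays, the omitted terms are linear in $h_1,\dots,h_{n-1},g_\alpha$, their conjugates and their derivatives, with coefficients in $\calA$ that have no constant term.

We first show that $c$ is real. Retain only the quadratic terms that do not involve the $u_l$; the omitted terms contribute none of these. Under $z_t=\ri z''$, the $t$-derivative of $z^{(a)}\bar z^{(b)}$ is a total $x$-derivative. So \eqref{hg} with $l=1$ shows that the retained part of $h_0'$ is a total derivative. The same is then true of the left side of \eqref{hphase}. By \eqref{frenet} and \eqref{components}, the retained part of $\langle\Gamma^{(n)},X_j\rangle$ is a nonzero multiple of $\sum\eta_\alpha z_\alpha\bar z_\alpha^{(j-n)}$, which is not a total derivative. Hence $c=\bar c$.

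Suppose now that the vector $(h_1,\dots,h_{n-1},g_1,\dots,g_r)$ is nonzero. Let $\mathbf h$ be its homogeneous part of lowest degree $\nu\ge2$. Take the terms of degree $\nu$ in \eqref{hg}, and eliminate $h_0'$ using \eqref{hphase}. This gives
\[
\calT\mathbf h=\mathcal N(D)\mathbf h,
\]
where $\calT$ acts as a derivation and $\mathcal N$ has constant coefficients. By homogeneity, $\mathcal N(\xi)$ is conjugate to $\xi^2\mathcal N(1)$.

The polarization of $\mathbf h$ is nonzero on some $\nu$-tuple of modes with generic exponents. Since the entries of $\mathbf h$ lie in $\fz$, one of these modes has $\kappa_a=\pm1$. The value of the polarization is an eigenvector of $\mathcal N(\sum\xi_a)$ with eigenvalue $\ri\sum\kappa_a\xi_a^2$. So \eqref{resonance} holds identically for some $\kappa$, a contradiction. Thus $\tilde Z\equiv0$.

\smallskip\noindent\emph{Case 3: $j\ge n\ge3$ and $r=0$.}
Here $\calI=\calA$, and the flow induces a derivation $\delta$ of $\calA$, of weight $j$, commuting with $D$ and $\partial_t$. Its linear part commutes with $\calT$, whose eigenvalues are simple. By homogeneity, the linear part multiplies the mode with root $\zeta$ and exponent $\xi=(1-\zeta)p$ by $\Omega_\zeta\,p^j$, for a constant $\Omega_\zeta$. We determine $\delta$ from resonances, in the spirit of \cite{ZS}.

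We use the soliton solutions of the Gelfand--Dickey hierarchy \cite{MJD,D}. For $1\le a\le\nu$ let $q_a=\zeta_ap_a$, where $\zeta_a^n=1$ and $\zeta_a\neq1$. Let $e_a=\exp\sum_l(p_a^l-q_a^l)t_l$, with $t_1=x$, and put
\[
\tau=\sum_{I\subset\{1,\dots,\nu\}}\ \prod_{a\in I}\epsilon_ae_a\prod_{\substack{a,b\in I\\ a<b}}A_{ab},\qquad
A_{ab}=\frac{(p_a-p_b)(q_a-q_b)}{(p_a-q_b)(q_a-p_b)}.
\]
Define $\Phi=\sum\phi_lD^{-l}$ by $\sum\phi_ls^l=\tau(t_1-s,t_2-\frac12s^2,\dots)/\tau$. The result we quote is that $L=\Phi D^n\Phi^{-1}$ is a differential operator satisfying $\partial L/\partial t_l=[(L^{l/n})_+,L]$, with $u_{n-2}=n(\log\tau)''$.

These solutions are complex, which is harmless since our identities are algebraic. We set $t_2=\ri t$ and work modulo $\epsilon_1^2,\dots,\epsilon_\nu^2$. Then $u=(u_l)$ vanishes at $\epsilon=0$, and the coefficient of $\epsilon_a$ is a nonzero mode with root $\zeta_a$. We claim that
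\begin{equation}\label{soliton}
\delta u=\sum_a\Omega_{\zeta_a}\,p_a^j\,\epsilon_a\frac{\partial u}{\partial\epsilon_a}.
\end{equation}

Suppose first that no $\zeta_a$ equals $-1$, so that all $\kappa_a\ne0$. Both sides of \eqref{soliton} solve the $t$-equation linearized about $u$, and they agree to first order in $\epsilon$. If they differ, choose a minimal $I$ for which the coefficient of $\prod_I\epsilon_a$ in the difference is nonzero. This coefficient is a constant vector times $\prod_Ie_a$, and it solves the equation linearized about zero. Hence the $\xi_a$ with $a\in I$ satisfy \eqref{resonance} for one of the values $\kappa$ in Lemma \ref{modes}. As $|I|\ge2$, this fails for generic $p_a$. So \eqref{soliton} holds generically, and by continuity wherever the $A_{ab}$ are finite.

Next suppose that \eqref{soliton} holds for a list $(\zeta_1,\dots,\zeta_\nu)$ with $\zeta_1\zeta_2\ne1$. Multiply $\epsilon_1$ and $\epsilon_2$ by $A_{12}^{-1/2}$ and let $p_2\to q_1$, so that $A_{12}\to\infty$. The terms of $\tau$ containing exactly one of $\epsilon_1,\epsilon_2$ disappear. The products $e_1e_2$ and $A_{1b}A_{2b}$ tend to the exponential and the interaction coefficient of a single soliton with parameters $(p_1,q_2)$ and amplitude $\epsilon_1\epsilon_2$. In the limit of \eqref{soliton}, the terms linear in this amplitude give
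\begin{equation}\label{cocycle}
\Omega_{\zeta_1\zeta_2}=\Omega_{\zeta_1}+\zeta_1^j\,\Omega_{\zeta_2},
\end{equation}
and the whole limit is then \eqref{soliton} for the list $(\zeta_1\zeta_2,\zeta_3,\dots,\zeta_\nu)$.

Let $\zeta_0=e^{2\pi\ri/n}$. If $n$ is even then $n\ge4$, and $-1$ is the product of $\zeta_0$ and $-\zeta_0^{-1}$, neither of which is $\pm1$. Induction on the number of entries equal to $-1$ now proves \eqref{soliton} for all lists. Hence \eqref{cocycle} holds whenever $\zeta_1,\zeta_2,\zeta_1\zeta_2\ne1$.

By \eqref{cocycle}, $\Omega_{\zeta_0^a}=(1+\zeta_0^j+\dots+\zeta_0^{(a-1)j})\Omega_{\zeta_0}$ for $1\le a<n$. If $n\nmid j$, then $\Omega_\zeta$ is proportional to $\ri^{\,j-1}(1-\zeta^j)$, which is the corresponding constant for $\partial_j$. If $n\mid j$, then $\Omega_{\zeta_0^a}=a\Omega_{\zeta_0}$. Taking $\zeta_1=\zeta_2=\zeta_0^{n-1}$ gives $(n-2)\Omega_{\zeta_0}=2(n-1)\Omega_{\zeta_0}$, so all the $\Omega_\zeta$ vanish. In either case $\delta-c\partial_j$ has no linear part for some $c$, where we take $c=0$ if $n\mid j$.

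By \eqref{soliton}, applied to $\delta-c\partial_j$, the polynomials $(\delta-c\partial_j)u_l$ vanish on all these solutions. If their terms of lowest degree have degree $\nu$, the coefficient of $\epsilon_1\cdots\epsilon_\nu$ is the polarization of those terms on $\nu$ arbitrary modes. Therefore $\delta=c\partial_j$. Both derivations commute with conjugation, so $c$ is real.

Finally we return to the curve. The field $\tilde Z=Z-cX_j$ does not change $L$. Differentiating $L\Gamma=0$ gives $L\tilde Z=0$, so along each curve $\tilde Z=\Xi\Gamma$ for a constant endomorphism $\Xi$ of $W$. The components of $\tilde Z$ along $\Gamma',\dots,\Gamma^{(n-1)}$ have positive weight, so $\tilde Z\equiv0$ on any interval where $u=0$. On such an interval $\Gamma$ stays in one eigenspace of $\Xi$ and spans $W$, so $\Xi$ is a scalar. By Proposition \ref{exist}, every germ of a curve extends to a curve that has such an interval. Hence $\tilde Z\equiv0$ along all curves.
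\end{proof}

\section{Arclength-Parametrized Curves and their Deformations}

Take real and imaginary parts of operators coefficient by coefficient, and write
\[
L^{-1}=\bar\sigma K=R+\ri S.
\]
Then $R^*=(-1)^nR$ and $S^*=-(-1)^nS$. We have $R=D^{-n}+\cdots$ and $S=O(D^{-n-2})$, and the symmetry of $S$ makes its coefficient of $D^{-n-2}$ vanish. So
\[
S=\theta D^{-n-3}+\cdots
\]
for a real invariant $\theta$. From $(\Re L)S+(\Im L)R=0$ we get $\Im L=-\theta D^{n-3}+\cdots$. Thus $\theta=\ell$ in Example \ref{exMel}, and $\theta=-|z|^2$ in Example \ref{exYO}.

By Taylor's formula,
\[
\arg\frac{\bar\sigma\langle\Gamma(x),\Gamma(y)\rangle}{(x-y)^{n-1}}=\frac{\theta(x)\,(x-y)^3}{n(n+1)(n+2)}+O\bigl((x-y)^4\bigr).
\]
The choice of phase in Lemma \ref{normalize} says exactly that this argument has no linear term. So an orientation-preserving change of parameter multiplies the normalized lift by a positive function, and leaves the argument unchanged. It follows that $\int|\theta|^{1/3}dx$ is an invariant arclength. For Legendrian curves in $S^3$ it is the one used in \cite{Mu,CI1}.

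\begin{defn}
A curve is \emph{arclength-parametrized} if $\theta$ equals a fixed nonzero constant. For such a curve we put
\[
\calL=\theta RS^{-1}=-\theta(\Im L)^{-1}\Re L,\qquad Y_j=(\calL^{j/3})_+\Gamma\quad(j=1,3,5,\dots).
\]
\end{defn}

The operator $\calL$ is real and monic of order three, whatever the type and dimension. Its coefficients are polynomial invariants.

\begin{thm}\label{arc}
Along arclength-parametrized curves of type $n$ in $Q$, the fields $Y_j$ are admissible and preserve $\theta$. The flows $\Gamma_t=Y_j$ commute and induce
\[
\calL_t=[(\calL^{j/3})_+,\calL].
\]
The densities $\varrho_j=\res\calL^{j/3}$ are conserved by all of them. For $j$ prime to $6$, the flows $Y_j$ are linearly independent, and so are the $\varrho_j$ modulo total derivatives.
\end{thm}
\begin{proof}
The symmetries of $R$ and $S$ give
\[
-\calL^*=\theta S^{-1}R=R^{-1}\calL R=S^{-1}\calL S.
\]
(Conditions of this kind define the BKP and CKP hierarchies \cite{DJKM}.) By uniqueness of monic roots, $-(\calL^{1/3})^*=R^{-1}\calL^{1/3}R=S^{-1}\calL^{1/3}S$. So for odd $j$ the operator $T=\calL^{j/3}$ satisfies
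\[
TR+RT^*=0,\qquad TS+ST^*=0.
\]
Along $Y_j$ we have $\dot K=(T_+K+KT_+^*)_-$ by \eqref{rules}. As $T$ is real, it follows that
\[
\dot R=-(T_-R+RT_-^*),\qquad \dot S=-(T_-S+ST_-^*).
\]
Now $T_-=\varrho_jD^{-1}+\cdots$ and $T_-^*=-\varrho_jD^{-1}+\cdots$, so the leading terms cancel. Thus $\dot R=O(D^{-n-2})$ and $\dot S=O(D^{-n-5})$. This shows that $Y_j$ is admissible and that $\dot\theta=0$. Moreover,
\[
\dot\calL=\theta\bigl(\dot RS^{-1}-RS^{-1}\dot SS^{-1}\bigr)=[\calL,T_-]=[T_+,\calL].
\]
The conservation laws follow, and commutativity is proved as in Theorem \ref{main}(a).

For independence, consider the curves with
\[
L=D^n+\tfrac12(vD^{n-2}+D^{n-2}v)-\ri\theta D^{n-3},
\]
where $v$ is any real function. They exist by Proposition \ref{exist}, taking $z=0$ if $n\ge3$ and $z$ constant if $n=2$. Wherever $v$ is constant, $\calL=D^3+vD$ and
\[
\varrho_j=\binom{j/3}{(j+1)/2}v^{(j+1)/2}.
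\]
The binomial coefficient is nonzero when $3\nmid j$. So a nontrivial combination $\varrho=\sum c_j\varrho_j$ restricts to a nonconstant polynomial in $v$, and is not a total derivative. Letting $v$ interpolate between two constants, we also find a curve along which $\varrho'\ne0$. The flow $\sum c_jY_j$ changes the coefficient of $D$ in $\calL$ at the rate $3\varrho'$, so it is not trivial.
\end{proof}

\begin{nex}[Legendrian curves]
Let $\ell=1$. In $S^3$ we get $\calL=D^3+uD+\frac12u'$ with $u=-2k$. This is the Kaup--Kupershmidt Lax operator, so we recover the realization of that hierarchy in \cite{CI1}. In $S^{2N+1}$,
\[
\Im L=-1+\Im\Bigl(\sum z_\alpha\bar z_\alpha'\Bigr)D^{-2}+\cdots.
\]
For $N\ge2$ there is therefore a flow that has no counterpart in $S^3$:
\[
Y_3\equiv\sum z_\alpha B_\alpha+\Im\Bigl(\sum z_\alpha\bar z_\alpha'\Bigr)\Gamma'.
\]
\end{nex}

\subsection{Transverse curves in $S^3$}
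The local frame $(\hat\Gamma,\hat B,\hat V)$ of \cite[\S4]{CI1} satisfies
\[
\hat\Gamma'=\ri k\hat\Gamma+\hat V,\qquad \hat B'=\ell\hat\Gamma-2\ri k\hat B,\qquad \hat V'=m\hat\Gamma-\ri\ell\hat B+\ri k\hat V.
\]
For curves with $\ell$ equal to a nonzero constant $\lambda$, the system \eqref{CIsystem} is induced by the flow
\begin{equation}\label{CIflow}
\hat\Gamma_t\equiv-k\hat B+\tfrac3\lambda k^2\hat V.
\end{equation}

\begin{cor}\label{densities}
The flow \eqref{CIflow} is $\frac1{3\lambda}Y_3$, and so belongs to an infinite commuting hierarchy preserving $\ell=\lambda$. The system \eqref{CIsystem} has the Lax form $3\lambda\calL_t=[\calL_+,\calL]$, where
\[
\calL=(D+9kD^{-1}k)(D^2-m)+3\lambda^2kD^{-1}.
\]
Give $k,m,\lambda^2$ the weights $1,2,3$. For every $a\ge1$, the polynomial $\res\calL^{(2a-1)/3}$ is a conserved density of weight $2a$. These densities are linearly independent modulo total derivatives.
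\end{cor}
\begin{proof}
Let $\phi'=k$ and $w=3k$. A natural frame is given by $\Gamma=e^{-\ri\phi}\hat\Gamma$, $\Gamma'=e^{-\ri\phi}\hat V$ and $B=e^{2\ri\phi}\hat B$, with $z=\lambda e^{-3\ri\phi}$. Hence $\theta=-\lambda^2$ and
\[
L=D^2-m+\ri\lambda^2(D+\ri w)^{-1},\qquad \Im L=\lambda^2(D+\ri w)^{-1}D(D-\ri w)^{-1}.
\]
It follows that
\[
\calL=(D-\ri w)D^{-1}(D+\ri w)L-\ri\lambda^2=(D+wD^{-1}w)(D^2-m)+\lambda^2wD^{-1}.
\]
In particular $\calL_+=D(D^2-m)+w^2D-ww'$. Since $(D^2-m)\Gamma=-\ri zB$ and $z'=-\ri wz$,
\[
Y_3\equiv-wzB+w^2\Gamma'=e^{-\ri\phi}\bigl(-3\lambda k\hat B+9k^2\hat V\bigr).
\]
This identifies the flow, and Theorem \ref{arc} applies.

It remains to prove independence for all $a$, including those with $3\mid 2a-1$. Put $s=(2a-1)/3$. When $w$ and $m$ are constant, the terms of $\res\calL^s$ that do not contain $\lambda$ are
\[
\sum_{b+c=a}\binom sb\binom sc\,w^{2b}(-m)^c.
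\]
This polynomial is clearly nonzero if $s$ is not an integer. If $s$ is an integer then $a\ge2$, so $a\le2s$ and some term has $b,c\le s$. Thus for fixed $\lambda$ the densities restrict to polynomials in $w,m$ with distinct top weights $2a$. Total derivatives vanish on constants, so the densities are independent.
\end{proof}

The coefficients of $\calL^{1/3}$ are found one at a time from $(\calL^{1/3})^3=\calL$, so these densities are generated recursively. In terms of the densities $\rho_a$ listed in \cite{CI1}, the first two are $3\rho_1$ and, modulo a total derivative, $-9\rho_2+3\lambda^2k$. The terms of the third that contain no derivatives are those of $-45\rho_3$.

\begin{rem}
Integrable two-component systems of order three have been the subject of several classifications, most recently \cite{MNW}. We have not compared \eqref{CIsystem} with those lists, and it may be equivalent to one of their entries. The point of Corollary \ref{densities} is the hierarchy of curve flows and the formula for the densities.
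\end{rem}

\section{Discussion and Open Questions}

\subsection*{Other flows}
Theorem \ref{complete} concerns polynomial flows. We have not treated velocities that are arbitrary smooth functions of the invariants, nor proved a completeness theorem for the flows $Y_j$. Example 4.2 of \cite{CI1} also defines further flows preserving $\ell=\lambda$, built from the KdV hierarchy, and asks about their conservation laws. That question is not settled here.

\subsection*{Change of type}
A curve in $S^{2N+1}$ may be tangent to the contact distribution at isolated points. The operator $K$ remains smooth there, but its inverse does not. It would be interesting to know whether the flows can be continued across such points.

\end{document}
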